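# A short proof of the Tan–Zhao theorem on tensor products of Virasoro modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Zhao proved that the Virasoro module $\Omega(\lambda,b)\otimes V$ is irreducible if $b\ne1$ and $V$ is an irreducible module on which $d_k$ is locally finite for all large $k$. Earlier proofs rely on a separate structure theorem showing that such a $V$ is smooth. We give a direct proof, less than a page long, that uses only linear algebra and the local finiteness of one $d_k$. The same argument yields their theorems on submodules, isomorphisms and products of several factors.

## 1. Introduction

The Virasoro algebra is the complex Lie algebra with basis $\{c,d_n: n\in\mathbb Z\}$, where $c$ is central and
$$[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}\,c .$$
For $\lambda\in\mathbb C^*$ and $b\in\mathbb C$, the module $\Omega(\lambda,b)$ of Lü and Zhao [LZ1] is $\mathbb C[x]$ with the action
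$$d_nf(x)=\lambda^n\bigl(x+n(b-1)\bigr)f(x-n),\qquad cf=0 .$$
An operator is *locally finite* if every vector, and hence every finite-dimensional subspace, lies in a finite-dimensional invariant subspace. A module is *smooth* if each vector is killed by $d_n$ for all sufficiently large $n$.

**Theorem 1.** *Let $\lambda\in\mathbb C^*$ and $b\in\mathbb C\setminus\{1\}$. Let $V$ be an irreducible Virasoro module on which $d_k$ is locally finite for some $k\ge1$. Then $\Omega(\lambda,b)\otimes V$ is irreducible.*

This contains the main theorem of Tan and Zhao [TZ1, Theorem 1], which assumes that $d_k$ is locally finite for all sufficiently large $k$.

### Previous proofs

The proofs known to me have two stages.

**(A) $V$ is smooth.** Tan and Zhao deduce this from the classification theorem of Mazorchuk and Zhao [MZ, Theorem 2 and Proposition 4]. The full classification is not needed, but the relevant part of [MZ] still has several steps:

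- It starts from an eigenvector and builds a finite-dimensional module over a positive subalgebra, by induction on the weight and degree of PBW monomials.
- It analyses the ideals of finite codimension in that subalgebra, to find a vector killed by all $d_n$ with $n$ large.
- It uses irreducibility to pass from this vector to all of $V$.

Ma, Nguyen, Tantubay and Zhao [MNTZ] later proved that one locally finite $d_k$ with $k\geq1$ suffices for (A). See also [CLY, §3].

**(B) The theorem holds for smooth $V$.** Tan and Zhao apply a Vandermonde argument to a vector of minimal degree, and then use induction to generate the whole module. Lü and Zhao recover this stage from a general criterion based on the Jacobson density theorem [LZ2, Theorem 7]. Ondrus and Wiesner [OW] extend it to modules induced from polynomial subalgebras, using PBW computations.

### What is new

The contribution is a proof that eliminates stage (A). Smoothness says that every matrix coefficient $n\mapsto\xi(d_nv)$ of $V$ is eventually zero. The theorem needs much less: that no matrix coefficient has the form $\lambda^np(n)$ with $p$ a nonzero polynomial. This follows directly from local finiteness, because commuting with $d_k$ raises the degree of $p$ (Lemma 2).

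The proof cites no results. It uses no classification, PBW theorem or density theorem, and it does not assume that $\Omega(\lambda,b)$ is irreducible. It works unchanged over any field of characteristic zero. By [MNTZ], the weaker hypothesis of Theorem 1 gives no new irreducible modules over $\mathbb C$.

Two ingredients are borrowed. The use of the commutator with $d_k$ to obtain finite-dimensionality comes from [MZ, Lemma 6]. The idea of reading off coefficients of a polynomial in $n$ comes from [TZ1].

Section 2 is the entire proof. Section 3 gives by-products.

## 2. The proof

**Lemma 2.** *Let $U$ be any Virasoro module on which $d_k$ is locally finite, where $k\ge1$. Let $u\in U$, $\xi\in U^*$, $\lambda\in\mathbb C^*$ and $p\in\mathbb C[z]$. If $\xi(d_nu)=\lambda^np(n)$ for all $n>k$, then $p=0$.*

*Proof.* Choose finite-dimensional $d_k$-invariant subspaces $F\ni u$ and $E\supseteq d_{k+1}F+\dots+d_{2k}F$. The relation
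$$(n-k)\,d_{n+k}=d_kd_n-d_nd_k\qquad(n>k)\tag{1}$$
shows that $d_nF\subseteq E$ implies $d_{n+k}F\subseteq E$. Hence $d_nF\subseteq E$ for all $n>k$. Therefore the sequences
$$s_{\eta,y}(n)=\eta(d_ny)\quad(n>k),\qquad \eta\in U^*,\ y\in F,$$
depend bilinearly on $(\eta|_E,\,y)\in E^*\times F$, and so span a finite-dimensional space $S$.

Define an operator $T$ on sequences by $(Ts)(n)=(n-k)\,s(n+k)$. By (1),
$$Ts_{\eta,y}=s_{\eta\circ d_k,\,y}-s_{\eta,\,d_ky},$$
so $TS\subseteq S$. But $T$ sends $\lambda^np(n)$ to $\lambda^n\cdot\lambda^k(n-k)p(n+k)$, raising the degree of a nonzero polynomial factor by one. If $p\neq0$, the sequences $T^js_{\xi,u}\in S$, $j\geq 0$, are therefore linearly independent. This contradicts $\dim S<\infty$. ∎

*Proof of Theorem 1.* Identify $\Omega(\lambda,b)\otimes V$ with the space $V[x]$ of polynomials with coefficients in $V$. Write $d_n\cdot w$ for the tensor product action, and $d_nw$ for the action on the coefficients of $w$ alone. Then
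$$d_n\cdot w=\lambda^nP_w(n)+d_nw,\qquad\text{where}\quad P_w(z)=\bigl(x+(b-1)z\bigr)\,w(x-z).\tag{2}$$
We regard $P_w(z)$ as a polynomial in $z$ with coefficients in $V[x]$.

Let $M$ be a nonzero submodule and let $w\in M$. If $\xi$ is a linear functional on $V[x]$ vanishing on $M$, then (2) gives
$$\xi(d_nw)=-\lambda^n\xi(P_w(n))\qquad\text{for all }n.$$
With the coefficientwise action, $V[x]$ is a direct sum of copies of $V$. So Lemma 2 applies, and the polynomial $\xi(P_w(z))$ is zero. Since this holds for every such $\xi$,
$$\text{all coefficients of }P_w(z)\text{ lie in }M.\tag{3}$$

The constant coefficient of $P_w(z)$ is $xw$. If $w$ has leading term $x^sv$, the coefficient of $z^{s+1}$ is $(-1)^s(b-1)v$. Hence $xM\subseteq M$ and, as $b\neq 1$, also $M\cap V\ne0$.

For $v\in M\cap V$, both $cv=c\cdot v$ and $d_nv=d_n\cdot v-\lambda^nP_v(n)$ lie in $M\cap V$. So $M\cap V$ is a nonzero submodule of $V$, and therefore equals $V$. Since $xM\subseteq M$, we conclude that $M=V[x]$. ∎

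## 3. By-products

### Submodules

The proof of (3) used neither the irreducibility of $V$ nor the condition $b\ne1$. It also applies to smooth $V$, because the conclusion of Lemma 2 is immediate for smooth modules. We obtain the following result. It contains [TZ1, Theorem 10], which concerns highest weight and Whittaker modules, both of which are smooth.

**Corollary 3.** *Let $\lambda\in\mathbb C^*$. Let $V$ be a Virasoro module that is smooth, or on which some $d_k$ with $k\ge1$ is locally finite. The submodules of $\Omega(\lambda,b)\otimes V=V[x]$ are exactly:*

1. *for $b\ne1$, the spaces $X[x]$, where $X$ is a submodule of $V$;*
2. *for $b=1$, the spaces $X_0\oplus xX_1[x]$, where $X_0\subseteq X_1$ are submodules of $V$.*

*Proof.* These spaces are submodules by (2). Conversely, let $M$ be a submodule. By (2) and (3), it is stable under multiplication by $x$ and under the coefficientwise action. So the spaces $X_j=\{v\in V:x^jv\in M\}$ form an increasing chain of submodules of $V$.

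If $b\ne1$, the leading coefficient of every nonzero $w\in M$ lies in $X_0$, as in the proof of Theorem 1. Subtracting the leading term and repeating gives $M=X_0[x]$.

If $b=1$, then $P_w(z)=xw(x-z)$. Its coefficient of $z$ shows that $M$ is stable under $x\frac{d}{dx}$, so $M=\bigoplus_jx^jX_j$. For $w=x^jv$, the coefficient of $z^j$ is $(-1)^jxv$. Hence $X_j=X_1$ for all $j\ge1$. ∎

### Several exponentials

Let $\lambda_1,\dots,\lambda_m\in\mathbb C^*$ be distinct. Recall that a sum $\sum_i\lambda_i^np_i(n)$, with $p_i\in\mathbb C[z]$, vanishes for all large $n$ only if every $p_i$ is zero. Indeed, the operator $s(n)\mapsto s(n+1)-\lambda_js(n)$ lowers the degree of $p_j$ and preserves the degrees of the other $p_i$. Products of these operators can therefore remove all terms except any chosen one.

**Lemma 4.** *With $U,k,u,\xi$ as in Lemma 2, suppose that $\xi(d_nu)=\sum_i\lambda_i^np_i(n)$ for all $n>k$. Then every $p_i$ is zero.*

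*Proof.* Otherwise each application of $T$ raises $\max_i\deg p_i$ by one. By the fact just recalled, the sequences $T^js_{\xi,u}$, $j\ge 0$, are again linearly independent elements of the finite-dimensional space $S$, a contradiction. ∎

This gives the irreducibility theorem of the sequel [TZ2].

**Corollary 5.** *Let $V$ be as in Theorem 1. If $\lambda_1,\dots,\lambda_m\in\mathbb C^*$ are distinct and all $b_i\ne1$, then $\Omega(\lambda_1,b_1)\otimes\dots\otimes\Omega(\lambda_m,b_m)\otimes V$ is irreducible.*

*Proof.* The module is $V[x_1,\dots,x_m]$, with
$$d_n\cdot w=\sum_i\lambda_i^nP_{i,w}(n)+d_nw,\qquad P_{i,w}(z)=\bigl(x_i+(b_i-1)z\bigr)\,w(x_1,\dots,x_i-z,\dots,x_m).$$
Let $M$ be a nonzero submodule. Using Lemma 4 in place of Lemma 2, we obtain (3) for each $P_{i,w}$. Thus $M$ is stable under each $x_i$, under the coefficientwise action, and under taking the leading coefficient with respect to any $x_i$.

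Taking leading coefficients in $x_1,\dots,x_m$ successively shows that the submodule $M\cap V$ of $V$ is nonzero. Hence $V\subseteq M$, and $M=V[x_1,\dots,x_m]$. ∎

### Isomorphisms

The next statement contains [TZ1, Theorem 2].

**Corollary 6.** *Let $d_k$, with $k\ge1$, be locally finite on the modules $V$ and $V'$. Let $\lambda,\lambda'\in\mathbb C^*$ and $b,b'\ne1$. If*
$$\varphi:\Omega(\lambda,b)\otimes V\to\Omega(\lambda',b')\otimes V'$$
*is a nonzero homomorphism, then $(\lambda,b)=(\lambda',b')$ and $\varphi=1\otimes\tau$ for a homomorphism $\tau:V\to V'$. In particular, for nonzero $V$ and $V'$, the two tensor products are isomorphic if and only if $(\lambda,b)=(\lambda',b')$ and $V\cong V'$.*

*Proof.* Write $Q$ in place of $P$ in (2) for the target module. For $w\in V[x]$ and $n\in\mathbb Z$,
$$\varphi(d_nw)-d_n\varphi(w)=(\lambda')^n\,Q_{\varphi(w)}(n)-\lambda^n\varphi(P_w(n)).\tag{4}$$
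Apply any linear functional $\eta$ on $V'[x]$. The left side becomes $\xi(d_nu)$ for the coefficientwise action on $U=V[x]\oplus V'[x]$, where $u=(w,\varphi(w))$ and $\xi(y,y')=\eta(\varphi(y)-y')$. So Lemma 4 applies.

If $\lambda\ne\lambda'$, it gives $Q_{\varphi(w)}=0$ for every $w$, which forces $\varphi=0$. Hence $\lambda=\lambda'$, and the lemma gives
$$\varphi(P_w(z))=Q_{\varphi(w)}(z).\tag{5}$$
Setting $z=0$ shows that $\varphi$ is $\mathbb C[x]$-linear. For $v\in V$ and $g=\varphi(v)$, equation (5) now reads
$$\bigl(x+(b-1)z\bigr)\,g(x)=\bigl(x+(b'-1)z\bigr)\,g(x-z).$$
If $g\ne0$, the right side has degree $1+\deg g$ in $z$, so $g\in V'$ and $b=b'$. Since $\varphi\neq0$, this case occurs for some $v$. Thus $\varphi=1\otimes\tau$ for a linear map $\tau:V\to V'$. It commutes with every $d_n$ by (4) and (5), and with $c$ because $\varphi$ does. ∎

### The hypotheses of Theorem 1 are needed

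If $b=1$, then $xV[x]$ is a proper nonzero submodule.

One also cannot allow $k=0$. Let $V$ have basis $e_r$, $r\in\frac12+\mathbb Z$, with $d_ne_r=re_{r+n}$ and $cV=0$. This module is irreducible, and $d_0$ acts diagonally. Define
$$\psi:\Omega(\lambda,b)\otimes V\to\Omega(\lambda,b),\qquad \psi(f\otimes e_r)=\lambda^{r-1/2}f(x-r).$$
Both $\psi(d_n\cdot(f\otimes e_r))$ and $d_n\psi(f\otimes e_r)$ equal $\lambda^{n+r-1/2}\bigl(x+n(b-1)\bigr)f(x-n-r)$. So $\psi$ is a nonzero homomorphism. It kills $1\otimes(e_{3/2}-\lambda e_{1/2})$, so the tensor product is reducible.

## References

Numbered statements are cited from the arXiv versions.

[CLY] H. Chen, Y. Liu, X. Yue, *Simple restricted modules over the deformative Schrödinger–Virasoro algebra*, arXiv:2607.01944.

[LZ1] R. Lü, K. Zhao, *Irreducible Virasoro modules from irreducible Weyl modules*, J. Algebra 414 (2014), 271–287.

[LZ2] R. Lü, K. Zhao, *Generalized oscillator representations of the twisted Heisenberg–Virasoro algebra*, arXiv:1308.6023.

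[MNTZ] Y. Ma, K. Nguyen, S. Tantubay, K. Zhao, *Characterization of simple smooth modules*, J. Algebra 636 (2023), 1–19.

[MZ] V. Mazorchuk, K. Zhao, *Simple Virasoro modules which are locally finite over a positive part*, Selecta Math. (N.S.) 20 (2014), 839–854; arXiv:1205.5937.

[OW] M. Ondrus, E. Wiesner, *Modules induced from polynomial subalgebras of the Virasoro algebra*, arXiv:1712.08646.

[TZ1] H. Tan, K. Zhao, *Irreducible Virasoro modules from tensor products*, Ark. Mat. 54 (2016), 181–200; arXiv:1301.2131.

[TZ2] H. Tan, K. Zhao, *Irreducible Virasoro modules from tensor products (II)*, J. Algebra 394 (2013), 357–373.
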